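# Scalable controllability analysis of structured networks with multi-input multi-output nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider strong structural controllability of networks whose node systems and interconnection law are given by pattern matrices. Jia, Shali, van Waarde, Camlibel and Trentelman showed that, in each of two rank tests for controllability, single-input single-output nodes of a special form can be replaced by nodes of dimension at most two. They left the multi-input multi-output case open. We treat it without any assumption on the node systems. We characterize when two nodes can replace each other in every network, and we bound the smallest dimension $d(r,p)$ that suffices for all nodes with $r$ inputs and $p$ outputs. For one input, $d(1,p)=1$. For $r\geq2$, upper and lower bounds give $d(r,p)=(2^rp)^{\Theta(1)}$. Thus every network has an exact controllability test whose size does not depend on the state space dimensions of its nodes. Exponential growth of the replacement nodes in the number of inputs cannot be avoided.

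## I. Introduction

The subject of this paper is controllability of networks of linear systems whose parameters are largely unknown. Of each entry in the system matrices and the interconnection law, we know only whether it is zero, nonzero, or unrestricted. The network is *strongly structurally controllable* if every numerical network consistent with this information is controllable. We ask how much of the internal structure of a node matters for this property, and how small a node can be that carries the same information.

Structural controllability goes back to Lin [4], and its strong version to Mayeda and Yamada [5]. For networks of single integrators, the strong version can be decided by zero forcing [6]. The extension to zero/nonzero/arbitrary patterns is due to Jia et al. [2]. For networks with dynamical nodes, weak structural controllability was studied in [7], and a modal form of strong structural controllability in [8].

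Our starting point is the reduction theorem of Jia, Shali, van Waarde, Camlibel and Trentelman [1]. It concerns single-input single-output nodes whose input and output patterns each have one nonzero entry and are zero elsewhere. Controllability is expressed by two rank conditions. In each of them, every node can be replaced by one of six standard nodes of dimension at most two. The extension to multi-input multi-output nodes is proposed in [1] as a problem for further research.

Ni, Lou, Jiao and Jia [3] extended the two full-size rank conditions to such nodes, assuming that each input and each output is attached to exactly one state. They observed that there are at least 21 classes of nodes for two inputs and two outputs, and considered the reduction method infeasible in general. Their conditions of reduced size are necessary only. We are not aware of an earlier exact reduction for nodes with several inputs or outputs.

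We make three contributions.

1. For arbitrary node systems, we give an exact rank test for the network and an invariant that decides whether two nodes can replace each other in every network.
2. We show that, in each rank condition, a node with $r$ inputs and $p$ outputs can be replaced by one of dimension at most $125\,r^8(r+p)^42^{8r}$. For $r=1$, dimension one suffices.
3. For $r\geq2$, we show that some controllable nodes have no replacement of dimension below $\max\{p,2^{r/4-1}\}-r$. The upper bound is therefore optimal up to a constant factor in the exponent, over the whole range of $r$ and $p$.

The proofs borrow several ideas from graph theory. Forts come from the literature on zero forcing [9]. A sufficient condition for replacing a block of a graph in zero forcing, in terms of boundary data, appears in [10]. We adapt the branching argument for important separators [11], [12] and the alternating path argument of Han [13]. The overall scheme of marking a few vertices and bypassing the others is that of vertex cut sparsifiers [14], [15]. Those sparsifiers have size polynomial in the number of terminals, which our lower bound rules out here.

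The paper is organized as follows. Section II collects facts on pattern matrices, and Section III states the problem. Section IV gives the rank test. Section V contains the main results, and Section VI describes the graphs on which they rest. Section VII concludes. The longer proofs are in the Appendix.

## II. Preliminaries

A *pattern matrix* $\mathcal M$ has entries in $\{0,\ast,?\}$. Its *pattern class* $\mathcal P(\mathcal M)$ consists of the real matrices of the same size that are zero wherever $\mathcal M$ has a $0$ and nonzero wherever it has a $\ast$. We say that $\mathcal M$ has *full row rank* if all these matrices do.

We write $\mathcal I$ for a square pattern with $\ast$ on the diagonal and $0$ elsewhere. For a square pattern $\mathcal A$, we obtain $\bar{\mathcal A}$ by changing each diagonal $0$ into $\ast$ and every other diagonal entry into $?$.

A set $U$ of rows of $\mathcal M$ is a *fort* if no column, restricted to $U$, consists of one $\ast$ and otherwise zeros. The empty set is a fort. The next lemma is a reformulation of the rank criterion in [2].

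**Lemma 1.** *A pattern matrix has full row rank if and only if it has no nonempty fort. In that case, every complex matrix with the prescribed zero and nonzero entries also has full row rank.*

*Proof.* The support of a left null vector of such a matrix, real or complex, is a fort. Conversely, if $U$ is a fort, each column can be filled in so that its entries in $U$ sum to zero. If one of these entries is $?$, solve for it. If none is $?$ and $k\geq2$ of them are $\ast$, take the values $1,\dots,1,1-k$. ∎

A pair $(\mathcal A,\mathcal B)$ is called *controllable* if $(A,B)$ is controllable for all $A\in\mathcal P(\mathcal A)$ and $B\in\mathcal P(\mathcal B)$.

**Proposition 2** ([2, Theorem 6]). *The pair $(\mathcal A,\mathcal B)$ is controllable if and only if $[\mathcal A\ \ \mathcal B]$ and $[\bar{\mathcal A}\ \ \mathcal B]$ have full row rank.*

## III. Structured networks

A *node system* of dimension $n$, with $r$ inputs and $p$ outputs, is a triple $\Sigma=(\mathcal A,\mathcal B,\mathcal C)$ of patterns of sizes $n\times n$, $n\times r$ and $p\times n$. Here $n,r,p\geq1$. We put $\bar\Sigma=(\bar{\mathcal A},\mathcal B,\mathcal C)$. We call $\Sigma$ *regular* if $[\mathcal A\ \ \mathcal B]$ has full row rank, and *controllable* if $(\mathcal A,\mathcal B)$ is controllable. By Proposition 2, the latter means that $\Sigma$ and $\bar\Sigma$ are both regular.

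A *structured network* consists of node systems $\Sigma_k=(\mathcal A_k,\mathcal B_k,\mathcal C_k)$, $k=1,\dots,N$, and two patterns $\mathcal W$ and $\mathcal H$ of compatible sizes. Node $k$ has $r_k$ inputs and $p_k$ outputs. The stacked node inputs $v$ and outputs $y$ are related by $v=Wy+Hu$, where $u$ is an external input. When discussing a network, we write $\mathcal A,\mathcal B,\mathcal C$ for the block diagonal patterns formed from its nodes. The network is *controllable* if

$$\dot x=(A+BWC)x+BHu \tag{1}$$

is controllable for all $A,B,C,W,H$ in the respective pattern classes.

**Problem 3.** Find a necessary and sufficient condition for controllability in which each node is replaced by one whose dimension depends only on its numbers of inputs and outputs. Determine how large this dimension has to be.

**Example 4.** For $n\geq2$, let $\Gamma_n$ be a chain of $n$ compartments that is actuated and measured at both ends. Its pattern $\mathcal A$ is tridiagonal, with $?$ on the diagonal and $\ast$ next to it. The pattern $\mathcal B=\mathcal C^\top$ has $\ast$ in positions $(1,1)$ and $(n,2)$, and zeros elsewhere. We will see which of these nodes a network can tell apart.

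## IV. Algebraic conditions for arbitrary node systems

Without assumptions on $\mathcal B$ and $\mathcal C$, the matrices $A+BWC$ need not form a pattern class. We avoid products by introducing

$$\mathcal N=\begin{bmatrix}\mathcal A&\mathcal B&0&0\\0&\mathcal I&\mathcal W&\mathcal H\\ \mathcal C&0&\mathcal I&0\end{bmatrix}. \tag{2}$$

To indicate the nodes, we write $\mathcal N(\Sigma_1,\dots,\Sigma_N)$.

**Theorem 5.** *A structured network is controllable if and only if $\mathcal N(\Sigma_1,\dots,\Sigma_N)$ and $\mathcal N(\bar\Sigma_1,\dots,\bar\Sigma_N)$ have full row rank.*

*Proof.* A vector $(z^\top,\mu^\top,\nu^\top)$ annihilates

$$\begin{bmatrix}A-\lambda I&B&0&0\\0&-I&W&H\\C&0&-I&0\end{bmatrix} \tag{3}$$

if and only if $\mu^\top=z^\top B$, $\nu^\top=z^\top BW$ and $z^\top[A+BWC-\lambda I\ \ BH]=0$. By the Hautus test, (1) is therefore controllable if and only if (3) has full row rank for all $\lambda\in\mathbb C$.

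The matrix (3) conforms to the first pattern if $\lambda=0$, and to the second otherwise. Lemma 1 now gives sufficiency.

Conversely, suppose that a matrix in one of the two classes lacks full row rank. Scaling columns by nonzero numbers preserves both the rank and the class, so we may assume that the two $\mathcal I$ blocks equal $-I$. For the first pattern, this gives (3) with $\lambda=0$. For the second, also scale column $i$ of the first block column so that its diagonal entry equals $-1$ if $\mathcal A_{ii}=0$, and differs from $-1$ otherwise. This gives (3) with $\lambda=1$ and $A\in\mathcal P(\mathcal A)$. ∎

## V. Scalable algebraic conditions for arbitrary node systems

As in [1], we replace the nodes one at a time and leave $\mathcal W$ and $\mathcal H$ as they are. A replacement must work regardless of the surrounding network.

**Definition 6.** Consider two node systems with the same numbers of inputs and outputs. They are *equivalent* if, in every structured network, replacing one by the other does not affect whether $\mathcal N$ has full row rank. They are *interchangeable* if this replacement never affects whether the network is controllable.

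To a node system $\Sigma$ we associate the pattern

$$\mathcal M(\Sigma)=\begin{bmatrix}\mathcal A&\mathcal B\\0&\mathcal I\\ \mathcal C&0\end{bmatrix}.$$

Its first $n$ rows are the *states*. The others are the *input ports* $\mu_1,\dots,\mu_r$ and the *output ports* $\nu_1,\dots,\nu_p$. Let $P$ be the set of all ports.

**Definition 7.** The *type* of $\Sigma$ is

$$\mathcal F(\Sigma)=\{U\cap P\mid U\text{ is a fort of }\mathcal M(\Sigma)\}.$$

**Theorem 8.** *For node systems with $r$ inputs and $p$ outputs, the following hold.*

1. *The nodes that are not regular form one equivalence class. Two regular nodes are equivalent if and only if they have the same type.*
2. *The uncontrollable nodes form one class under interchangeability. Two controllable nodes $\Sigma$ and $\Sigma'$ are interchangeable if and only if $\mathcal F(\Sigma)=\mathcal F(\Sigma')$ and $\mathcal F(\bar\Sigma)=\mathcal F(\bar\Sigma')$.*

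**Example 9.** Consider $\Gamma_n$, for which $\bar\Gamma_n=\Gamma_n$, and denote its states by $z_1,\dots,z_n$. A fort contains $\mu_1$ exactly when it contains $z_1$, and $\mu_2$ exactly when it contains $z_n$. Subject to this, the nonempty forts are the sets that omit no two consecutive members of the list $\nu_1,z_1,\dots,z_n,\nu_2$.

For $n\geq3$, the type therefore consists of the empty set and all sets that meet both $\{\mu_1,\nu_1\}$ and $\{\mu_2,\nu_2\}$. For $n=2$, the set $\{\nu_1,\nu_2\}$ is missing. All these nodes are controllable. Hence every $\Gamma_n$ with $n\geq3$ is interchangeable with $\Gamma_3$, but not with $\Gamma_2$.

Theorem 8 shows that there are finitely many classes, but says nothing about the size of their smallest members. Let $d(r,p)$ be the least integer such that every node system with $r$ inputs and $p$ outputs is equivalent to one of dimension at most $d(r,p)$. Our main result determines its order of growth.

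**Theorem 10.** *For every $p\geq1$ we have $d(1,p)=1$. For $r\geq2$ and $p\geq1$,*

$$\max\{p,\,2^{r/4-1}\}-r\ \leq\ d(r,p)\ \leq\ 125\,r^8(r+p)^4\,2^{8r}. \tag{4}$$

*Moreover, there is a controllable node that is neither equivalent to nor interchangeable with any node of dimension below the left-hand side.*

In particular, $\log d(r,p)=\Theta(r+\log p)$ as $r+p\to\infty$ with $r\geq2$. Replacing the nodes successively in Theorem 5 now solves Problem 3.

**Theorem 11.** *Consider any structured network. For each $k$ there are node systems $\Sigma_k^0$ and $\Sigma_k^1$, depending only on $\Sigma_k$ and of dimension at most $d(r_k,p_k)$, such that the network is controllable if and only if*

$$\mathcal N(\Sigma_1^0,\dots,\Sigma_N^0)\quad\text{and}\quad\mathcal N(\Sigma_1^1,\dots,\Sigma_N^1)$$

*have full row rank.*

*Proof.* Choose $\Sigma_k^0$ equivalent to $\Sigma_k$, and $\Sigma_k^1$ equivalent to $\bar\Sigma_k$. ∎

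**Remark 12.** If the numbers $r_k$ and $p_k$ are bounded, the patterns in Theorem 11 have $O(N)$ rows. The proof of the upper bound is constructive. For a node of dimension $n$, it takes time $2^{O(r+p)}$ times a polynomial in $n$. The result can be reused wherever that node occurs.

## VI. Graph theoretic conditions

We now represent regular nodes by acyclic graphs, and give a coloring procedure that computes their types.

**Definition 13.** A *port graph* is a finite acyclic directed graph $G$ in which every edge is *solid* or *dashed*. Parallel edges are allowed. Its vertex set $V$ is partitioned into *roots* $R$, *inner vertices*, and *ports* $P$. No edge enters a root or leaves a port.

For $U\subseteq V\setminus R$, let $\partial U$ be the set of vertices outside $U$ that have an edge into $U$. We call $U$ a *fort* if

- (F1) every inner vertex in $U$ has an edge into $U$;
- (F2) no vertex outside $U$ has a solid edge as its only edge into $U$.

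The *type* $\mathcal F(G)$ consists of the sets $U\cap P$, where $U$ is a fort.

**Lemma 14.**

*(a) Every regular node of dimension $n$ with $r$ inputs has the type of a port graph with $r$ roots, $n$ inner vertices and no parallel edges.*

*(b) Every port graph with $r$ roots, $h$ inner vertices and ports $\mu_1,\dots,\mu_r,\nu_1,\dots,\nu_p$ has the type of a controllable node of dimension $h+r$.*

*Proof.* (a) No nonempty set of states is a fort. Removing states one at a time, we can number them $z_1,\dots,z_n$ and find columns $c_1,\dots,c_n$ of $\mathcal M(\Sigma)$ such that $c_i$ has $\ast$ in row $z_i$ and zeros in rows $z_{i+1},\dots,z_n$. These columns are distinct.

Take the states as inner vertices, and assign $c_i$ to $z_i$. Assign the remaining $r$ columns to $r$ roots. Draw an edge from each root or inner vertex to every other row in which its column is not $0$. The edge is solid for $\ast$ and dashed for $?$. This graph is acyclic, and (F1) and (F2) restate the fort condition for $\mathcal M(\Sigma)$.

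(b) Give each root or inner vertex $v$ a column indexed by the non-root vertices. Its entry in row $u\neq v$ is $0$ if there is no edge from $v$ to $u$. It is $\ast$ if there is exactly one such edge and that edge is solid, and $?$ otherwise. If $v$ is inner, its entry in row $v$ is $\ast$. This pattern has the same forts as $G$.

Put $n=h+r$. Use the rows of the input ports as states $z_1,\dots,z_r$. Use the inner vertices as states $z_{r+1},\dots,z_n$, numbered so that edges between them point to smaller indices. For $r\leq k<n$, put the column of $z_{k+1}$ in position $k$. Put the columns of the roots in the other $r$ positions. The state rows form $\mathcal A$, and the rows of the output ports form $\mathcal C$. Let $\mathcal B$ consist of $\mathcal I$ above a zero block.

A fort of $\mathcal M(\Sigma)$ contains $\mu_i$ exactly when it contains $z_i$, so the types agree. The columns of $\mathcal B$, followed by columns $r,\dots,n-1$ of $\mathcal A$, form an upper triangular pattern with $\ast$ on its diagonal. The same holds with $\bar{\mathcal A}$ in place of $\mathcal A$. Hence the node is controllable. ∎

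The color change rule of [2] takes the following form in a port graph. Fix $F\subseteq P$. Initially, no vertex is *forced*.

1. A non-root vertex is *white* if it has a path to $F$, possibly of length zero, that contains no forced vertex. Let $U$ be the white set.
2. If some $x\in\partial U$ has exactly one edge $(x,y)$ into $U$, and this edge is solid, declare $y$ forced. We call this edge a *move*.
3. Update $U$ and repeat until no move is possible.

The sequence of moves is a *run from $F$*. The white set shrinks during a run.

**Lemma 15.** *Every run has the following properties.*

*(a) A vertex with an edge to a white vertex is white, unless it is a root or has been forced.*

*(b) At any time, the moves made so far form disjoint paths, one starting at each root and possibly of length zero. We call them* trails. *Every vertex of $\partial U$ is the current end of a trail.*

*(c) The final white set is the largest fort whose ports lie in $F$. In particular, $F\in\mathcal F(G)$ if and only if the run forces no port.*

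*Proof.* Part (a) is immediate. It shows that every vertex of $\partial U$ is a root or has been forced. A vertex is forced at most once, and after making a move it has no edge into the white set. This gives (b).

The final white set clearly satisfies (F1) and (F2). Let $U'$ be any fort with ports in $F$. As long as no vertex of $U'$ has been forced, all of $U'$ is white, by (F1) and acyclicity. A first move into $U'$ would therefore violate (F2). This gives (c). ∎

These lemmas already settle the single-input case of Theorem 10.

**Proposition 16.** *Every node system with one input is equivalent to one of dimension one.*

*Proof.* A node that is not regular is equivalent to the scalar node with all entries zero. Otherwise, Lemma 14(a) gives a graph with a single root. We claim that $F\notin\mathcal F(G)$ if and only if there is exactly one path from the root to $F$, and all its edges are solid.

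If there is such a path, its edges are successive moves. Conversely, suppose that the trail ends in $F$. Any other path to $F$ first leaves the trail at some vertex $x$. By acyclicity, its remainder avoids the trail up to $x$. Then $x$ had two edges into the white set when it moved, a contradiction.

Thus the type does not change if we discard the inner vertices and replace each path from the root to a port by one edge, solid exactly when the whole path is solid. Now apply Lemma 14(b) and Theorem 8. ∎

**Remark 17.** For $r=p=1$, the six standard nodes (C1)–(C6) of [1] are equivalent, in this order, to the scalar nodes with $\mathcal B=\ast$ and

$$(\mathcal A,\mathcal C)=(\ast,0),\ (0,\ast),\ (\ast,\ast),\ (\ast,?),\ (?,\ast),\ (0,0).$$

Three of these have output patterns that [1] excludes. In general, the restrictions of [1] and [3] can be restored with $p$ extra states. Redirect the edges entering each output port to a new inner vertex, and join that vertex to the port by a solid edge. This preserves the type. The lower bound in Theorem 10 therefore also holds for nodes that satisfy those restrictions.

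## VII. Conclusion and discussion

We have extended the reduction theorem of [1] to arbitrary node systems. What a network can detect of a controllable node is exactly a pair of families of subsets of its ports. In each of the two rank conditions, a single-input node can be replaced by a scalar one. With $r\geq2$ inputs and $p$ outputs, the dimension required in the worst case is $(2^rp)^{\Theta(1)}$.

Two questions remain open. First, the constants in the exponents of (4) do not match. In particular, we do not know whether $d(r,p)$ is linear in $p$ for fixed $r\geq2$. Second, Theorem 11 uses separate replacements for the two rank conditions, as does [1]. By Theorem 8, for each $r$ and $p$ there is also a finite list of nodes that serve both conditions at once. Our lower bound applies to that list, but we have no explicit upper bound on the dimensions in it.

## Appendix

### A. Proof of Theorem 8

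Let $\Sigma$ be a node of a network. The columns of $\mathcal M(\Sigma)$, padded with zeros, are columns of $\mathcal N$. All other columns of $\mathcal N$ vanish on the states of $\Sigma$.

If $\Sigma$ is not regular, some nonempty set of its states is a fort of $\mathcal N$, whatever the network. If $\Sigma$ is regular, consider the one-node network with $\mathcal W=0$ and $\mathcal H=\mathcal I$. Its forts contain no ports, so $\mathcal N$ has full row rank. Together with Theorem 5, this proves the first assertion of each part.

Next let $\Sigma$ and $\Sigma'$ be regular and of the same type. A nonempty fort of $\mathcal N$ restricts to a fort of $\mathcal M(\Sigma)$. Replace this restriction by a fort of $\mathcal M(\Sigma')$ with the same ports. The result is a fort for the new network. It is nonempty, since otherwise the original fort would consist of states of $\Sigma$ only. By symmetry, the nodes are equivalent. With Theorem 5, this proves sufficiency in both parts.

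For necessity, fix $F\subseteq P$. Connect a regular node $\Sigma$ to the scalar node $(a,\ast,\ast)$, which has state $z_0$ and ports $\mu_0,\nu_0$. Let $\mathcal W$ have $\ast$ in position $(\mu_0,\nu_j)$ for each $\nu_j\in F$. Let $\mathcal H$ have $r$ columns, where column $i$ has $\ast$ in row $\mu_i$, and also in row $\mu_0$ if $\mu_i\in F$. All other entries of $\mathcal W$ and $\mathcal H$ are zero.

A set $U$ is a fort of $\mathcal N$ exactly when it restricts to a fort of $\mathcal M(\Sigma)$ and the following hold:

- $\nu_0\notin U$, and $z_0\in U$ if and only if $\mu_0\in U$;
- $U\cap P=F$ if $\mu_0\in U$, and $U\cap P=\emptyset$ otherwise;
- $z_0\notin U$ if $a=\ast$.

Thus $\mathcal N$ has full row rank if $a=\ast$. If $a\in\{0,?\}$, it has full row rank exactly when $F\notin\mathcal F(\Sigma)$. This proves necessity in the first part.

Finally, let $\Sigma$ be controllable, and recall that $\bar0=\ast$ and $\bar\ast={?}$. The network with $a=0$ is controllable exactly when $F\notin\mathcal F(\Sigma)$. The network with $a=\ast$ is controllable exactly when $F\notin\mathcal F(\bar\Sigma)$. This proves necessity in the second part. ∎

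### B. Proof of the upper bound in Theorem 10

It suffices to treat regular nodes. Let $G$ be the graph from Lemma 14(a), and put $q=r+p$. Fix one run from each $F\subseteq P$. In this subsection, runs, moves and white sets refer to these runs.

We will show that all moves lie on a small number of paths, that these paths seldom branch, and that runs stop at few vertices. The rest of $G$ can then be replaced by a small number of dashed edges.

The function $X\mapsto|\partial X|$ is submodular:

$$|\partial(X\cup Y)|+|\partial(X\cap Y)|\leq|\partial X|+|\partial Y|. \tag{5}$$

Indeed, $|\partial X|=|X\cup\partial X|-|X|$, and $X\cup\partial X$ is the union of the closed in-neighborhoods of the vertices of $X$.

A *ladder* is a pair $K\subseteq S\subseteq V\setminus R$ such that $|\partial X|\geq|\partial S|$ whenever $K\subseteq X\subseteq S$. Such an $X$ is *tight* if equality holds. By (5), intersections of tight sets are tight.

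**Lemma 18.** *For every ladder there are paths, called* rails, *one from each vertex of $\partial S$ to $K$, with the following properties. They lie in $S$ apart from their first vertices, meet $K$ only in their last vertices, and are disjoint outside $K$. If $X$ is tight, then $\partial X$ consists of exactly one vertex on each rail. The vertices of that rail in $X$ are precisely those after it.*

*Proof.* Consider the edges with head in $S$. Suppose that a set $Z$, disjoint from $K$, separates $\partial S$ from $K$ in this subgraph. Let $X$ be the set of vertices that reach $K$ in the subgraph while avoiding $Z$. Then $K\subseteq X\subseteq S$ and $\partial X\subseteq Z$, so $|Z|\geq|\partial S|$. Menger's theorem gives the rails.

Each rail starts outside a tight set $X$ and ends inside it. Every entry into $X$ uses a different vertex of $\partial X$. Since $|\partial X|$ equals the number of rails, each rail enters exactly once. ∎

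Fix rails for every ladder. For a white set $U$ and a port $j\in U$, let $U_j$ be the set of vertices with a path to $j$ inside $U$. Note that $\partial U_j\subseteq\partial U$.

The next proof adapts the branching argument for important separators [11], [12]. Its purpose, to make an unknown cut a minimum cut, is also that of flow augmentation [16].

**Lemma 19.** *For each port $j$ there is a family of at most $4^r$ ladders $(K,S)$, each with $j\in K$ and at most $r$ rails, with the following property. For every white set $U$ containing $j$, the set $U_j$ is tight for one of them.*

*Proof.* Order the vertices, and let $Y=U_j$. We maintain sets $K\subseteq Y$ and $Q\subseteq V\setminus Y$, starting with $K=\{j\}$ and $Q=R$. Let $S$ be the largest minimizer of $|\partial X|$ subject to $K\subseteq X\subseteq V\setminus Q$. It exists by (5). Since $Y$ is admissible, Lemma 15(b) gives $|\partial S|\leq|\partial Y|\leq r$.

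While $\partial S\not\subseteq Q$, take the first $z\in\partial S\setminus Q$. Add it to $K$ if $z\in Y$, and to $Q$ otherwise. Then update $S$.

Adding $z$ to $Q$ leaves $S$ unchanged. Suppose that $z$ is added to $K$, and let $S'$ be the new largest minimizer. It was admissible before and is not contained in $S$, so $|\partial S'|>|\partial S|$. Also $|\partial(S\cap S')|\geq|\partial S|$, so (5) gives $|\partial(S\cup S')|\leq|\partial S'|$. Hence $S\subseteq S'$.

There are therefore at most $r$ additions to $K$. Since $S$ only grows, a vertex added to $Q$ stays in $\partial S$. So there are also at most $r$ additions to $Q$. The final ladder $(K,S)$ is determined by at most $2r$ binary answers, which leaves at most $4^r$ possibilities.

At the end, $\partial S\cap Y=\emptyset$. For $x\in\partial Y$, follow the trail to $x$ and continue inside $Y$ to $j$. This path meets $\partial S$, necessarily on the trail. The trails are disjoint, so $|\partial Y|\leq|\partial S|$. Thus $Y$ is a minimizer. It is therefore contained in $S$ and tight. ∎

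**Lemma 20.** *Let $(K,S)$ be a ladder, and let $U\supseteq K$ be a white set of a run.*

*(a) The set $U\cap S$ is tight.*

*(b) A move made at this time with head in $S$ is an edge of a rail.*

*(c) On each rail, all edges before its vertex in $\partial(U\cap S)$ are earlier moves of this run.*

*Proof.* We map $\partial(U\cap S)$ injectively into $\partial S$. A vertex outside $S$ is mapped to itself. A vertex in $S$ belongs to $\partial U$, so it is the current end of a trail. Map it to a vertex of $\partial S$ on that trail. This image has already moved, and so is not in $\partial(U\cap S)$. Since the trails are disjoint, the map is injective. This proves (a).

The tail of a move as in (b) lies in $\partial(U\cap S)$. By Lemma 18, it lies on a rail and its successor there is white. That successor must be the head of the move.

For (c), let $x\in\partial(U\cap S)$ be different from the first vertex of its rail. Then $x$ was forced earlier, at a time when $K$ was white. By (b), that move was the rail edge entering $x$. Repeat the argument for its tail at that earlier time. ∎

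From now on we use only the ladders of Lemma 19. Call an edge of a rail of $(K,S)$ *used* if it is a move of some run, made while $K$ is white. By Lemma 20(c), the used edges form an initial part of the rail and belong to a single trail. We call this initial part a *track*. If no edge is used, the track is the first vertex alone. Counting one track per rail, there are at most

$$\tau=rq4^r$$

tracks. They have two properties.

- (T1) Every move is a track edge, and every track edge is solid.
- (T2) If $U_j$ is tight for $(K,S)$, every vertex of $\partial U_j$ lies on the track of its rail.

For (T1), the head of a move lies in some $U_j$, so Lemmas 19 and 20(b) apply. For (T2), note that $\partial U_j\subseteq\partial(U\cap S)$ and use Lemma 20(c).

A *meeting* of two paths is a maximal common subpath, possibly a single vertex. The next proof adapts the alternating path decomposition of Han [13].

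**Lemma 21.** *Any two trails, and hence any two tracks, have at most $r$ meetings.*

*Proof.* Take two completed runs. Consider all meetings between a trail of the first and a trail of the second. Let $s(M)$ be the meeting following $M$ on its trail of the first run, if there is one. Define $s'(M)$ likewise for the second run.

Every trail starts with a meeting containing its root. Thus $s$ and $s'$ are injective, each is undefined on exactly $r$ meetings, and both have as image the meetings without a root. Put $f=s^{-1}\circ s'$.

Let $\alpha(M)$ be the time at which the first run forces the first vertex of $s(M)$. Put $\alpha(M)=\infty$ if $s(M)$ is undefined. Define $\alpha'$ from $s'$ and the second run. We claim that, whenever $f(M)$ is defined,

$$\alpha(f(M))<\alpha(M)\quad\text{and}\quad\alpha'(f(M))>\alpha'(M). \tag{6}$$

Let $u$ be the first vertex of $s'(M)$. The first run forces it at time $\alpha(f(M))$. For the first inequality we may assume that $s(M)$ exists. Let $x$ be the last vertex of $M$, and let $(x,y)$ be its move in the first run.

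The trail of the second run leaves $x$ by a different edge. Its vertices strictly between $x$ and $u$ are never forced in the first run. If $u$ were white when the move $(x,y)$ is made, Lemma 15(a) would give $x$ a second edge into the white set. Hence $u$ is forced before $y$, and $y$ is forced no later than time $\alpha(M)$. This proves the first inequality. Exchanging the runs replaces $f$ by $f^{-1}$ and gives the second.

By (6), $f$ has no cycles, so it partitions the meetings into $r$ chains. Two meetings of the same pair of trails occur in the same order on both trails, because $G$ is acyclic. They are then ordered in the same way by $\alpha$ and $\alpha'$. By (6), they lie in different chains. ∎

A track vertex is *plain* if all tracks containing it enter it by one common edge and leave it by one common edge. In particular, no track starts or ends there. All other track vertices are *junctions*.

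A junction on a given track is an end of a meeting of that track with some track, possibly itself. By Lemma 21,

$$\text{there are at most }2r\tau^2\text{ pairs (track, junction on it)}. \tag{7}$$

Call a vertex a *stop* if it belongs to $\partial U$ for the final white set $U$ of some run. By (T2), every stop lies on a track.

**Lemma 22.** *There are at most $2r^2\tau^2$ plain stops.*

*Proof.* For a track and a junction $k$ on it, take the smallest tight set of its ladder that contains the part of its rail after $k$. Call this set *special*. By (7), there are at most $2r\tau^2$ special sets, and each has at most $r$ boundary vertices. We show that every plain stop lies on the boundary of a special set.

Let $U$ be a final white set. For plain $x\in\partial U$, let $\sigma(x)$ consist of the vertices following $x$ on its tracks, up to and including the next junction. By (T2) and Lemma 18,

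$$x\in\partial U_j\quad\Longrightarrow\quad\sigma(x)\subseteq U_j. \tag{8}$$

The track edge leaving $x$ is solid, so (F2) gives a second edge from $x$ into $U$. Follow that edge and continue inside $U$ toward a port. Stop at the first vertex that lies in $\sigma(x')$ for some plain $x'\in\partial U$, or at the port if there is no such vertex. Call this path $\pi(x)$. In the first case, choose one such $x'$ and say that $x$ *waits for* $x'$.

Starting from a plain $x_0\in\partial U$, form distinct vertices $x_0,\dots,x_s$, each waiting for the next. End the sequence when $x_s$ waits for no vertex, or waits for some $x_t$ with $t\leq s$. In the first case, let $j$ be the port at the end of $\pi(x_s)$. In the second, choose any port $j$ with $x_s\in\partial U_j$.

By (8) and backward induction, every $x_i$ lies in $\partial U_j$. Also, every path $\pi(x_i)$ lies in $U_j$ apart from its first vertex.

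Take a ladder $(K,S)$ from the family for $j$ in which $U_j$ is tight. By (T2), the track of the rail through $x_i$ contains $\sigma(x_i)$. Let $u_i$ be the first vertex of $\pi(x_i)$ after $x_i$ that lies on a rail or in $K$. It exists, because $\pi(x_i)$ ends at $j$ or on a rail. For every tight set $X$,

$$u_i\in X\quad\Longrightarrow\quad X\text{ contains the second vertex of }\pi(x_i)\text{ and all of }\sigma(x_i). \tag{9}$$

Indeed, the vertices of $\pi(x_i)$ strictly between $x_i$ and $u_i$ lie on no rail, so they cannot belong to $\partial X$. Going backward from $u_i$, they all belong to $X$. Hence $x_i\in X\cup\partial X$, and Lemma 18 gives $\sigma(x_i)\subseteq X$.

Call $i$ *direct* if $x_i$ waits for a vertex and $u_i$ is the last vertex of $\pi(x_i)$. Suppose that all of $0,\dots,s$ are direct, so that $x_s$ waits for $x_t$. The rail edge leaving $x_s$ is used. It is therefore a move made at a time when the white set $U'$ of some run contains $K$. The tight set $X=U'\cap S$ contains $\sigma(x_s)$. Applying (9) for $i=s-1,\dots,t$ gives $\sigma(x_t)\subseteq X$, and so $u_s\in X$. By (9) again, $x_s$ has a second edge into $U'$. This contradicts the definition of a move.

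Let $i$ be the first index that is not direct. By the construction of $\pi(x_i)$, the vertex $u_i$ lies in none of the sets $\sigma(x')$. We choose a rail and a junction $k$ on its track as follows.

- If $u_i\in K$, take the rail of $x_0$ and the last vertex $k$ of $\sigma(x_0)$.
- Otherwise take the rail of $u_i$, and let $x'$ be its vertex in $\partial U_j$. If $x'$ is a junction, put $k=x'$. If $x'$ is plain, let $k$ be the last vertex of $\sigma(x')$. In either case, $u_i$ comes after $k$.

The part of the chosen rail after $k$ lies in $U_j$. The corresponding special set $X$ therefore satisfies $u_i\in X\subseteq U_j$. Applying (9) for $i,i-1,\dots,0$ gives $\sigma(x_0)\subseteq X$. Since $x_0\notin U_j$, we conclude that $x_0\in\partial X$. ∎

*Proof of the upper bound.* Mark all roots, ports, junctions and stops. A *piece* is a maximal path of unmarked track vertices joined by track edges. Put $\beta=5r^2\tau^2$.

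By (7) and Lemma 22, there are at most $\beta$ marked vertices. Each piece is entered by a track edge from a junction or a plain stop. The same two estimates show that there are at most $\beta$ pieces.

Let $V_0$ consist of the marked vertices and the track vertices. A *link* is a path of positive length, other than a single track edge, with both ends in $V_0$ and no other vertex in $V_0$. A vertex is *attached* to a marked vertex $t$ if it has a path to $t$ on which only $t$ is marked. This includes $t$ itself.

For every marked $t$, select the following links whenever they exist:

- from each marked vertex, one link to a vertex attached to $t$;
- in each piece, from the last vertex attached to $t$, one link to a vertex attached to $t$.

At most $2\beta^2$ links are selected. Let $G'$ have vertex set $V_0$, the track edges as solid edges, and one dashed edge for each selected link. It is a port graph with the same roots and ports as $G$.

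We first observe that

$$\text{every }u\in V_0\setminus\{t\}\text{ attached to }t\text{ has an edge in }G'\text{ to a vertex attached to }t. \tag{10}$$

Such a $u$ lies in a piece, and the vertices of that piece attached to $t$ form an initial part of it. If $u$ is not the last of them, its track edge will do. If it is the last, its path to $t$ begins with either a track edge or a link. In the latter case, a suitable link was selected.

*The inclusion $\mathcal F(G)\subseteq\mathcal F(G')$.* Let $F\in\mathcal F(G)$, and let $U$ be the final white set of the run from $F$. We show that $U'=U\cap V_0$ is a fort of $G'$.

Every vertex of $U$ is attached to some marked $t\in U$. Conversely, every vertex attached to a marked $t\in U$ lies in $U$, because all vertices of $\partial U$ are marked. With (10), this gives (F1) at the unmarked vertices of $U'$.

Now take an edge of $G$ from a marked vertex $x$ into $U$. If it is a track edge, it is an edge of $G'$ into $U'$. Otherwise, continue it inside $U$ to a link. This link ends at a vertex attached to some marked $t\in U$. By our selection, $x$ then has a dashed edge in $G'$ into $U'$. This gives (F1) at the marked vertices.

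For (F2), suppose that $x\notin U'$ has a solid edge of $G'$ into $U'$. Then $x\in\partial U$, so $x$ is marked and has a second edge of $G$ into $U$. By the preceding paragraph, it also has a second edge of $G'$ into $U'$. Hence $F\in\mathcal F(G')$.

*The inclusion $\mathcal F(G')\subseteq\mathcal F(G)$.* Let $U'$ be a fort of $G'$, and put $F=U'\cap P$. Suppose that the run from $F$ in $G$ forces a vertex of $U'$. Let $(x,y)$ be the first move that does so.

By (T1), interior vertices of links are never forced. By (F1), each vertex of $U'$ has a path in $G'$ to $F$ inside $U'$. Expanding its dashed edges into links shows that all of $U'$ is white just before this move. In particular, $x\notin U'$.

The move is a solid edge of $G'$, so (F2) gives another edge of $G'$ from $x$ into $U'$. That edge is a track edge or represents a link. In both cases, Lemma 15(a) gives $x$ a second edge of $G$ into the white set, a contradiction. Thus no port is forced, and $F\in\mathcal F(G)$.

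*The size.* An unmarked vertex $y$ of $G'$ that lies on no dashed edge has exactly two incident edges, $(x,y)$ and $(y,z)$, both solid. A fort contains $y$ exactly when it contains $z$. We may therefore delete $y$ and insert a solid edge $(x,z)$ without changing the type.

After all such deletions, at most $\beta-r+4\beta^2$ inner vertices remain. Lemma 14(b) and Theorem 8 give an equivalent node of dimension at most

$$5\beta^2=125\,r^8q^42^{8r}.$$ ∎

### C. Proof of the lower bound in Theorem 10

We construct port graphs with $r$ roots and $r+p$ ports whose types require large nodes. By Lemma 14(b), these are types of controllable nodes. By Theorem 8, any node equivalent to or interchangeable with one of them is regular and has the same type.

*The bound $2^{r/4-1}-r$.* Put $\ell=\lfloor(r-1)/2\rfloor$, and let

$$\Omega\subseteq\{1,\dots,p\}\times\{0,1\}^\ell.$$

The graph $G_\Omega$ has a vertex $x_{j,\omega}$ for each $1\leq j\leq p$ and each binary word $\omega$ of length at most $\ell$. We call this length its *level*. The $p$ vertices of level zero are ports, and the others are inner vertices. In addition, there are ports $t$ and $c_{i,b}$ and roots $\rho$ and $\rho_{i,b}$, for $1\leq i\leq\ell$ and $b\in\{0,1\}$. If $r$ is even, add an isolated root and an isolated port. The edges are as follows:

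- $x_{j,\omega b}$ has a dashed edge to $x_{j,\omega}$;
- $\rho_{i,b}$ has a dashed edge to $c_{i,b}$, and solid edges to all vertices of level $i$ whose word ends in $b$;
- $\rho$ has a solid edge to $t$, and dashed edges to all $x_{j,\omega}$ with $(j,\omega)\in\Omega$.

For a word $\omega$ of length $\ell$, put

$$F_{j,\omega}=\{t,\ x_{j,\emptyset},\ c_{1,\omega_1},\dots,c_{\ell,\omega_\ell}\}.$$

We claim that $F_{j,\omega}\in\mathcal F(G_\Omega)$ if and only if $(j,\omega)\in\Omega$.

If $(j,\omega)\in\Omega$, add to $F_{j,\omega}$ all $x_{j,\omega'}$ for which $\omega'$ is a prefix of $\omega$. This set satisfies (F1). The only vertices with solid edges into it are $\rho$ and the $\rho_{i,\omega_i}$. Each of them also has a dashed edge into it, so the set is a fort.

Conversely, let $U$ be a fort with ports $F_{j,\omega}$. By induction on $i$, its only possible vertex of level $i$ is $x_{j,\omega_1\cdots\omega_i}$. Indeed, (F1) leaves the two extensions of the preceding word, and (F2) at $\rho_{i,1-\omega_i}$ excludes the wrong one. Since $t\in U$, condition (F2) at $\rho$ now requires $(j,\omega)\in\Omega$.

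We have obtained $2^{p2^\ell}$ different types. Suppose that each is the type of a node of dimension at most $n$. Adding a decoupled state with diagonal entry $\ast$ does not change a type, so we may take all dimensions equal to $n$. Counting patterns gives

$$2^{p2^\ell}\leq3^{n(n+r+p)}\leq4^{p(n+r)^2}.$$

Hence $(n+r)^2\geq2^{\ell-1}\geq2^{r/2-2}$, that is, $n\geq2^{r/4-1}-r$.

*The bound $p-r$.* Take roots $\rho_1,\dots,\rho_r$ and inner vertices $x_1,\dots,x_p$. The ports are $a_1,\dots,a_p$, the set $Q=\{t_1,\dots,t_{r-1}\}$, and one isolated port. Each $x_i$ has a dashed edge to $a_i$. The root $\rho_r$ has solid edges to all $x_i$. For $l<r$, the root $\rho_l$ has a solid edge to $t_l$ and dashed edges to all $x_i$.

A run from $Q\cup\{a_i\}$ forces $x_i$ and then all of $Q$, but not $a_i$. For $i\neq k$, the set $Q\cup\{a_i,a_k,x_i,x_k\}$ is a fort. The type therefore has two properties:

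- its largest member inside $Q\cup\{a_i\}$ is $\{a_i\}$;
- it contains $Q\cup\{a_i,a_k\}$ whenever $i\neq k$.

Consider a regular node of dimension $n$ with this type, and its graph from Lemma 14(a). For each $i$, fix a run from $Q\cup\{a_i\}$ in that graph, and call it run $i$. By Lemma 15(c), the ports it forces are exactly those of $Q$. Thus $r-1$ trails end in $Q$, and the remaining trail ends at a vertex $y_i$ that is not a port. The boundary of the final white set is contained in $\{y_i\}$. Consequently, every path from a root to $a_i$ contains $y_i$.

Suppose that $y_i=y_k=y$ for some $i\neq k$. Let $(x,z)$ be a move of run $i$. Suppose that $x$ has an edge to a vertex $v$ from which a path leads to $a_k$ and avoids the previously forced vertices. The trail up to $x$, followed by this edge and this path, must contain $y$.

Since $y$ is the final vertex of a trail of run $i$, it does not lie on the trail up to $x$. So it lies on the path from $v$. It is then not a root and is still to be forced in run $i$, which means that it is white at this time. Hence $v$ is white, and $v=z$.

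It follows that all moves of run $i$ remain valid when we start from $Q\cup\{a_i,a_k\}$. They force the ports of $Q$, which is nonempty because $r\geq2$. This contradicts Lemma 15(c). The vertices $y_1,\dots,y_p$ are therefore distinct roots or inner vertices, and $n+r\geq p$. ∎
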